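\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bL}{\bar\Lambda}

\begin{document}

\title{$2$-stratifold spines and groups of compact $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G\'omez-Larra\~naga, Gonz\'alez-Acu\~na and Heil listed the closed $3$-manifolds with a $2$-stratifold spine. We give the list for all compact $3$-manifolds, orientable or not, with arbitrary boundary. Apart from $S^3$ and the handlebodies, a compact $3$-manifold has such a spine if and only if its fundamental group embeds in a $2$-stratifold group. We also determine, from the labelled graph, which $2$-stratifold groups are $3$-manifold groups.
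\end{abstract}

\section{Introduction}

A {\it $2$-stratifold} is a compact connected $2$-complex that is a surface except along finitely many disjoint circles, at each of which three or more sheets meet. Its fundamental group is called a {\it $2$-stratifold group}. In \cite{GGH}, G\'omez-Larra\~naga, Gonz\'alez-Acu\~na and Heil prove that the closed $3$-manifolds with a $2$-stratifold spine are the connected sums of lens spaces, $S^2$-bundles over $S^1$ and copies of $P^2{\times}S^1$. They pose the first question below in general, and they settle both questions for closed manifolds.

\medskip
Question 1. For which $3$-manifolds $M$ is $\pi_1(M)$ a $2$-stratifold group?

Question 2. Which compact $3$-manifolds have a $2$-stratifold spine?
\medskip

In the closed case third homology excludes all aspherical summands. This obstruction disappears when there is boundary, and new examples occur, notably the books of $I$-bundles of Culler and Shalen \cite{CS}, \cite{ACS}. Johannson's theory \cite{J} describes the Haken manifolds homotopy equivalent to a given one, but it does not apply directly to Question 1, because a $2$-stratifold need not embed in any $3$-manifold. Matsuzaki and Ozawa \cite{MO} determine when it embeds in an orientable one. The related class of manifolds of Matveev complexity zero is classified by Nikolaev \cite{N}.

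One can also start from the $2$-stratifold.

\medskip
Question 3. For which $2$-stratifolds $X$ is $\pi_1(X)$ a $3$-manifold group?
\medskip

Special families have been studied by Heil \cite{He} (Baumslag-Solitar groups), Kapovich and Kleiner \cite{KK} (their higher genus analogues), Delgado, Robinson and Timm \cite{DRT} (generalized Baumslag-Solitar groups), and Hruska, Stark and Tran \cite{HST} (two closed surface groups amalgamated along powers of simple curves).

We answer the three questions with no further hypotheses. Theorems \ref{necessary} and \ref{main} show that the group of a compact $3$-manifold $M$ is a $2$-stratifold group, or even a subgroup of one, exactly when $M$ is a connected sum of lens spaces, $S^2$-bundles over $S^1$, copies of $P^2{\times}S^1$, handlebodies, and books of $I$-bundles with $1$-handles attached. Here solid Klein bottles and $P^2{\times}I$ must be allowed as bindings of a book. All these manifolds have $2$-stratifold spines, except $S^3$ and the handlebodies. Theorem \ref{recognition} answers Question 3 by three conditions that can be checked on the graph of $X$.

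\section{$2$-stratifolds, graphs and books.}

We use the notation of \cite{GGH1}, \cite{GGH}. A $2$-stratifold $X$ is built from finitely many circles, the {\it branch curves}, and compact connected surfaces $W$, by attaching each boundary curve of each $W$ to a branch curve by a covering map. The graph $G_X$ has a black vertex $b$ for each branch curve, a white vertex $w$ for each $W$, and an edge $e$ for each boundary curve $s_e$. The {\it label} $m_e\geq1$ is the number of sheets of the attaching map; signs will play no role. The labels at a black vertex must add up to at least $3$. Closed surfaces count as $2$-stratifolds, as they must for the spine $P^2$ of $P^3$.

A {\it spine} of a compact connected $3$-manifold $M$ with $\partial M\neq\emptyset$ is a polyhedron in its interior to which $M$ collapses. If $M$ is closed, one first removes an open ball. Handlebodies may be non-orientable, and the ball is one of them. Lens spaces have non-trivial finite cyclic groups, and $S^3$ is the empty connected sum. We write $I=[-1,1]$.

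A {\it band} is an annulus or a M\"obius band. A {\it page} is an $I$-bundle over a compact connected surface $W$; its {\it vertical bands} are the components of the part over $\partial W$. A {\it binding} is one of the following manifolds, with finitely many disjoint {\it marked} bands in its boundary.

\begin{itemize}
\item A {\it solid binding} is a solid torus or solid Klein bottle $V$. The marked bands $A$ are $\pi_1$-injective, and their {\it degrees} $[\pi_1V:\pi_1A]$ add up to at least $2$.
\item A {\it projective binding} is $P^2{\times}I$. The marked bands are M\"obius bands, at most one in each boundary component.
\end{itemize}

A {\it book} is a connected manifold obtained from finitely many pages and bindings by gluing the vertical bands bijectively to the marked bands, so that every page satisfies
\begin{equation}\label{euler}
2\chi(W)+n(W)\leq0 ,
\end{equation}
where $n(W)$ is the number of its vertical bands that are glued to projective bindings. In particular $P^2{\times}I$ and the $I$-bundles over closed aspherical surfaces are books. A {\it book with handles} is a connected manifold obtained from a non-empty disjoint union of books by attaching $k\geq 0$ $1$-handles. It always has non-empty boundary.

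By the classification of simple closed curves on the torus and the Klein bottle, a solid binding is the mapping torus of a periodic rotation or a reflection of the disk, and the marked bands are swept out by an invariant family of boundary arcs. This gives:

\begin{remark}\label{bands}
In a solid torus the marked bands are annuli, all carrying the same subgroup. In a solid Klein bottle with group $\langle a\rangle$, at most two marked bands are M\"obius bands, and these carry $\langle a\rangle$. The others are annuli carrying $\langle a^2\rangle$.
\end{remark}

\section{Structure of $2$-stratifold groups}

We recall the graph of groups $\G_X$ of \cite{GGH2}, \cite{GGH}, whose underlying graph is $G_X$. The groups of $b$ and $e$ are the cyclic subgroups of $\pi_1(X)$ generated by the branch curve and by $s_e$. For a white vertex $w$, cap off each boundary curve of $W$ that has finite order $k$ in $\pi_1(X)$ by a disk with a cone point of order $k$ (an ordinary disk if $k=1$). This gives a $2$-orbifold $O_w$, and the group of $w$ is $\pi_1(O_w)$. It is obtained from
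\begin{equation}\label{relation}
\pi_1(W)=\langle s_1,\dots,s_p,y_1,\dots,y_n : s_1\cdots s_p\,q=1\rangle ,
\end{equation}
where $q$ is a product of commutators or of squares, by killing powers of the $s_i$. The new relations hold in $\pi_1(X)$. Hence the edge homomorphisms are injective and $\pi_1(\G_X)=\pi_1(X)$.

More generally, a finite bicolored graph of groups $\G$ is {\it of stratifold type} if the black vertex groups and edge groups are cyclic, each white vertex group is the group of a compact $2$-orbifold $O_w$ whose only singularities are cone points, and the edges at $w$ with infinite group correspond bijectively to the boundary curves of $O_w$ and carry their groups.

We use Bass-Serre theory as in \cite{SW}, and write $\Gamma_x$ for the stabilizer of $x$ in a group $\Gamma$. A subgroup of $\pi_1(O_w)$ is a free product of cyclic groups unless $O_w$ is closed and the index is finite. If $\chi(O_w)<0$, the stabilizers of distinct boundary lines of the universal cover of $O_w$ intersect trivially.

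\begin{lem}\label{finite}
Let $\G$ be of stratifold type. A finite subgroup of $\pi_1(\G)$ that admits a free orthogonal action on $S^3$ is cyclic.
\end{lem}

\begin{proof}
The subgroup is conjugate into a vertex group. It is therefore cyclic or contained in a finite triangle group, and so it embeds in $SO(3)$. A non-cyclic finite subgroup of $SO(3)$ has more than one involution, whereas $-1$ is the only free orthogonal involution of $S^3$.
\end{proof}

\begin{remark}\label{orders}
$\G_X$ can be computed from $X$. Give every black vertex the tentative order $o(b)=0$, meaning infinite, and put $k_e=o(b)/\gcd(o(b),m_e)$. After adding the relations $s_e^{k_e}=1$ to (\ref{relation}), each $s_e$ has order exactly $k_e$, except possibly when $W$ is planar and at most two $k_e$ differ from $1$. In that case the group is cyclic and the orders are evident. If some $s_e$ has order $k'\neq k_e$, replace $o(b)$ by its proper divisor $\gcd(o(b),m_ek')$ and repeat. The process stops, and all relations imposed hold in $\pi_1(X)$. At the end all edge homomorphisms are injective, so the $o(b)$ are the true orders.
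\end{remark}

\section{Necessary Conditions}

In this section we find the possible compact $3$-manifolds whose group embeds in a $2$-stratifold group. Besides the loop theorem, prime decomposition and Kneser-Haken finiteness \cite{H}, we use the following results.

\begin{enumerate}
\item[(A)] (Perelman, see \cite{MT}.) A closed $3$-manifold with finite group is the quotient of $S^3$ by a free orthogonal action. In particular compact aspherical $3$-manifolds are irreducible. Together with \cite{E} and \cite{L}, this shows that a compact irreducible $3$-manifold with finite group and non-empty boundary is a ball or $P^2{\times}I$.
\item[(B)] (\cite{E}, \cite[Ch.~4]{H}.) If $U$ is a proper $\pi_1$-invariant subgroup of $\pi_2(M)$, then $M$ contains an embedded sphere or two-sided projective plane whose class is not in $U$.
\item[(C)] (\cite[Ch.~5, 10]{H}.) Let $H$ be a compact irreducible aspherical $3$-manifold. If $\pi_1(H)$ is free, $H$ is a handlebody. If $H$ is orientable and has the group of a closed orientable surface $F\neq S^2$, then $H\cong F{\times}I$. If $R\subset\partial H$ is a compact connected surface, not simply connected, and $\pi_1(R)\to\pi_1(H)$ is an isomorphism, then $(H,R)\cong(R{\times}I,R{\times}\{-1\})$.
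\item[(D)] (Meeks and Scott \cite[Theorem 8.1]{MS}.) Let $F\neq S^2,P^2$ be a compact surface. A smooth finite group action on $F{\times}I$ that preserves $F{\times}\partial I$ is conjugate to one that preserves the product structure.
\item[(E)] (Scott \cite{Sc}.) A $3$-manifold with finitely generated group contains a compact $3$-submanifold, a core, whose inclusion is a $\pi_1$-isomorphism.
\end{enumerate}

Call a compact connected $3$-manifold $N$ an {\it atom} if it is irreducible, $\pi_1(N)$ is infinite, $\partial N$ is incompressible, and every two-sided projective plane in $N$ is parallel to a boundary component.

\begin{lem}\label{decomposition}
An irreducible compact connected $3$-manifold is a handlebody or is obtained by attaching $1$-handles to a disjoint union of manifolds $L$, each of which is closed with finite group, or $P^2{\times}I$, or $P^2{\times}S^1$, or a union of atoms glued along projective planes.
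\end{lem}

\begin{proof}
Cut along disks until the boundary is incompressible. If only balls remain, the manifold is a handlebody. Otherwise the balls can be absorbed one at a time into the other components $L$, which are irreducible. If $\pi_1(L)$ is finite use (A).

If $\pi_1(L)$ is infinite, cut $L$ along a maximal family of disjoint two-sided projective planes such that no resulting component is $P^2{\times}I$. The components $N$ are irreducible with incompressible boundary, and have infinite groups by (A). Cutting $N$ along a further two-sided projective plane produces a $P^2{\times}I$. So this plane is boundary parallel in $N$, or else $L=P^2{\times}S^1$.
\end{proof}

Let $N$ be an atom and $\Gamma=\pi_1(N)$. Let $E$ be the universal cover of $N$ with its boundary spheres capped off by balls. These spheres cover projective planes, and we extend the action of $\Gamma$ linearly over the balls. The action on $E$ is smooth, proper and cocompact. It is free except at the centers of the balls, whose stabilizers have order $2$ and act by $x\mapsto\pm x$.

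\begin{lem}\label{atom}
$E$ is contractible and $\Gamma$ has one end. Every non-trivial element $g\in\Gamma$ of finite order is an orientation-reversing involution, fixes exactly one point of $E$, and has centralizer $\langle g\rangle$.
\end{lem}

\begin{proof}
By (B) the boundary spheres of the universal cover generate $\pi_2(N)$, so $H_2(E)=0$. As $E$ is simply connected and non-compact, it is contractible. The components of $\partial E$ are simply connected, so $H^1_c(E)\cong H_2(E,\partial E)\cong H_1(\partial E)=0$. Thus $E$ and $\Gamma$ have one end.

The orientation-preserving subgroup acts freely on $E$ and is therefore torsion-free. So $g$ is an orientation-reversing involution. Its fixed set is discrete and, by Smith theory, $\Z_2$-acyclic, hence a point. The centralizer of $g$ fixes this point.
\end{proof}

The next lemma will be used to recognize pages.

\begin{lem}\label{product}
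Let $H$ be an orientable handlebody and $A\subset\partial H$ a disjoint union of annuli. Let $F$ be a compact connected orientable surface with $\chi(F)<0$, and let $f:(F,\partial F)\to(H,A)$ give homotopy equivalences $F\to H$ and $\partial F\to A$. Then $(H,A)\cong(R_0{\times}I,\partial R_0{\times}I)$ for a compact surface $R_0$.
\end{lem}

\begin{proof}
Let $R$ be the closure of $\partial H-A$, and let tildes denote preimages in the universal covers. The map $f$ lifts to a proper homotopy equivalence of pairs. By duality,
\[
H_i(\tilde H,\tilde R)\cong H_c^{3-i}(\tilde H,\tilde A)\cong H_c^{3-i}(\tilde F,\partial\tilde F).
\]
This is $0$ for $i=2$. For $i=1$ it is $\Z$, with trivial $\pi_1$-action because $H$ and $F$ are orientable. So $\tilde R$ has two components, each simply connected and invariant. Hence $R$ has two components $R_0,R_1$, and $\pi_1(R_j)\to\pi_1(H)$ is an isomorphism.

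Let $c_1,\dots,c_p$ be the cores of the annuli, oriented as $\partial F$. The kernel of $H_1(A)\to H_1(H)$ is generated by $\sum[c_i]$. It contains $[\partial R_0]=\sum\epsilon_i[c_i]$, where $\epsilon_i=\pm1$ if the $i$-th annulus joins $R_0$ to $R_1$, and $\epsilon_i=0$ otherwise. Since $\partial H$ is connected, some $\epsilon_i$ is non-zero, and so all are. Thus $A$ is an outer collar of $\partial R_0$ in $\partial H$. The lemma follows from (C) and the uniqueness of collars.
\end{proof}

Until the end of Proposition \ref{book}, $N$ is an atom, $\Gamma=\pi_1(N)$ is a subgroup of $\pi_1(\G)$ with $\G$ of stratifold type, and $T$ is the Bass-Serre tree of $\G$. If $S\subset N$ is a properly embedded two-sided surface, a {\it piece} is a component $P$ of $N$ cut along $S$. Its {\it frontier} consists of the copies of components of $S$ in $\partial P$. We start with the standard transversality construction of Stallings.

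\begin{lem}\label{cut}
There is such a surface $S$, possibly empty, whose components are $\pi_1$-injective bands, and for which
\begin{itemize}
\item[$(*)$] the image in $\Gamma$ of the group of each piece fixes a vertex of $T$, and that of each component of $S$ fixes an edge of $T$.
\end{itemize}
Moreover, no piece has as frontier a single band carrying the whole group of the piece.
\end{lem}

\begin{proof}
Take an equivariant map from the universal cover of $N$ to $T$, transverse to the midpoints of the edges. The preimage of the midpoints projects to a two-sided surface satisfying $(*)$. A compression preserves $(*)$, since each new image group lies in an old one of the same kind. So by the loop theorem there is a $\pi_1$-injective surface satisfying $(*)$. Let $S$ be one with the fewest components. Its components have cyclic groups.

Suppose a component is a sphere, a disk or a projective plane. Since $N$ is an atom, it cuts off a ball or a $P^2{\times}I$. Delete it, together with all components of $S$ in that region. The piece on the other side grows without changing its group, so $(*)$ persists, contrary to minimality. Hence all components are bands. In the same way we could delete a band that is the whole frontier of a piece and carries its group.
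\end{proof}

Fix this $S$. For a piece $P$, let $\tilde P$ be a component lying over $P$ of $E$ cut along the preimage of $S$, and let $\Gamma_P\cong\pi_1(P)$ be its stabilizer. We have cut $E$ along contractible strips, so $\tilde P$ is contractible.

Call $P$ {\it fibered} if there are a torsion-free normal subgroup $K$ of finite index in $\Gamma_P$ and a product structure $\tilde P/K=F{\times}I$, with $\chi(F)\leq0$, such that $F{\times}\partial I$ is invariant under $\Gamma_P/K$, and the preimage of the frontier lies in the interior of $\partial F{\times}I$ and meets each of its components.

\begin{prop}\label{pieces}
If $S=\emptyset$, then $N$ is fibered. Otherwise each piece $P$ is of one of the following types.
\begin{enumerate}
\item[(i)] $P$ is a solid binding, marked by its frontier.
\item[(ii)] $P$ is fibered, $\Gamma_P\cong\Z_2*\Z_2$, and each frontier band is an annulus carrying the cyclic subgroup of index $2$.
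\item[(iii)] $P$ is fibered, and $\Gamma_P$ has finite index in the stabilizer $\pi_1(O_w)$ of a white vertex $v$ of $T$, where $\chi(O_w)<0$. The lifts to $\tilde P$ of the components of $\partial F{\times}I$ are in $\Gamma_P$-equivariant bijection with the edges at $v$ that have infinite stabilizer.
\end{enumerate}
\end{prop}

\begin{proof}
If $S=\emptyset$, the one-ended group $\Gamma$ fixes a vertex, so it has finite index in the group of a closed orbifold. It therefore has an orientation-preserving normal subgroup $K$ of finite index that is the group of a closed orientable surface $F\neq S^2$. By (A) and (C), $E/K=F{\times}I$.

Let $S\neq\emptyset$ and let $\Gamma_P$ fix the vertex $v$. The stabilizer of a frontier strip of $\tilde P$ is infinite cyclic. It fixes $v$ and some edge, so it fixes an edge at $v$. Hence if $v$ is white its orbifold has boundary. In all cases $\Gamma_P$ is an infinite free product of cyclic groups.

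\medskip
{\it Case 1: $\Gamma_P\cong\Z$.} Then $P=\tilde P/\Gamma_P$ is aspherical, so it is a solid torus or solid Klein bottle. The last assertion of Lemma \ref{cut} gives (i).

\medskip
{\it Case 2: $\Gamma_P\cong\Z_2*\Z_2$.} The cyclic subgroup $K$ of index $2$ preserves orientation by Lemma \ref{atom}, so $V=\tilde P/K$ is a solid torus. The deck involution $\sigma$ reverses orientation and is free on $\partial V$. Thus $\partial V/\sigma$ is a Klein bottle, and $\sigma_*=\mathrm{diag}(1,-1)$ in some basis of $H_1(\partial V;\Z)$. Only the two slopes of this basis are invariant. The meridian and the slope of the frontier annuli are invariant and distinct, so these annuli are longitudinal.

Since $\sigma$ inverts $K$, it would have Lefschetz number $2$ on an invariant longitudinal annulus in $\partial V$. So there is no such annulus. In particular the frontier bands of $P$ are annuli carrying $K$. Let $F$ be one of the annuli of $\partial V$ complementary to the frontier, slightly shrunk. Then $F$ and $\sigma F$ are disjoint, and they are the two ends of a product structure $V=F{\times}I$. This gives (ii).

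\medskip
{\it Case 3: $\Gamma_P$ is not virtually cyclic.} Then $v$ is white and $\chi(O_w)<0$. Let $\tilde O$ be the universal cover of $O_w$ and let $O'=\tilde O/\Gamma_P$. The group of each frontier band is conjugate to a subgroup $\langle c^k\rangle$, $k\geq1$, where $c$ is a closed boundary curve of $O'$. Say that such a curve $c$ is {\it used}.

We claim that $O'$ is compact and that all its boundary curves are used. If not, $O'$ has a compact core that contains the used curves and has a further boundary curve. Eliminating the generator of that curve by (\ref{relation}), we write $\Gamma_P$ as a free product of cyclic groups, with the groups of the used curves among the factors. This free product is non-trivial, and each frontier group is conjugate into a factor. It therefore refines the splitting of $\Gamma$ along $S$ and gives a non-trivial splitting of $\Gamma$ over the trivial group. As $\Gamma$ has one end, the claim follows. In particular $\Gamma_P$ has finite index in $\pi_1(O_w)$.

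The group $\Gamma_P$ is virtually free, so its cyclic subgroups are separable by M.~Hall's theorem. Choose a torsion-free normal subgroup $K$ of finite index that preserves the orientations of $\tilde P$ and $\tilde O$ and satisfies $K\cap\langle c\rangle\subset\langle c^k\rangle$ for each of the finitely many frontier groups $\langle c^k\rangle$. Then $H=\tilde P/K$ is an orientable handlebody and $F'=\tilde O/K$ is a compact orientable surface, both with group $K$. Each frontier annulus of $H$ carries the full group of a boundary curve of $F'$, and by the claim every boundary curve occurs. Select one annulus for each boundary curve. By Lemma \ref{product}, $H=R_0{\times}I$, and the selected annuli form $\partial R_0{\times}I$.

Any other frontier annulus lies in $R_0{\times}\partial I$. Its core is a simple curve homotopic to a boundary curve of this surface, hence parallel to it. So the complement of the frontier in $\partial H$ has exactly two components of negative Euler characteristic, and they are obtained from the components of $R_0{\times}\partial I$ by removing collars. Their union is invariant under $\Gamma_P/K$. After shrinking it slightly and equivariantly, we can take it as $F{\times}\partial I$ in a product structure $H=F{\times}I$. Thus $P$ is fibered.

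Finally, the components of $\partial F{\times}I$ and of $\partial F'$ carry the same conjugacy classes of subgroups of $K$. Match each lifted component with the unique boundary line of $\tilde O$ that has the same stabilizer in $K$. This is a bijection, and it is $\Gamma_P$-equivariant since $K$ is normal. The boundary lines of $\tilde O$ correspond to the edges in (iii).
\end{proof}

\begin{prop}\label{book}
$N$ is a book. Each projective plane in $\partial N$ is an unmarked boundary component of a projective binding whose other boundary component is marked.
\end{prop}

\begin{proof}
Let $P$ be a fibered piece and $G=\Gamma_P/K$. By (D) we may assume that $G$ acts on $F{\times}I$ by $g(x,t)=(gx,\pm t)$. If $g\neq1$ fixes $x\in F$, then it fixes $(x,0)$. So $(x,0)$ is an interior point with stabilizer of order $2$, near which $g$ acts as $-1$. Hence $F/G$ is an orbifold whose singularities are $n$ cone points of order $2$, for some $n\geq0$. Remove small disks around them to get a surface $W$. Then $2\chi(W)+n=2\chi(F)/|G|\leq0$.

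The part of $(F{\times}I)/G$ over $W$ is a page. The part over each disk is a cone on $P^2$ that meets the page in a M\"obius band. We recover $P$ by removing open conical neighborhoods of the cone points, which turns these parts into projective bindings.

Each vertical band over $\partial(F/G)$ contains at least one frontier band. Split off a collar of it from the page. The collar, marked by its frontier bands and by the band along which it meets the rest of the page, is a solid binding. Lastly, a product neighborhood of a component of $S$ is a page over an annulus. Together with the pieces of type (i), these pages and bindings make $N$ a book.
\end{proof}

\begin{thm}\label{necessary}
Let $M$ be a compact connected $3$-manifold. If $\pi_1(M)$ embeds in a $2$-stratifold group, then $M$ is a connected sum of lens spaces, $S^2$-bundles over $S^1$, copies of $P^2{\times}S^1$, handlebodies and books with handles.
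\end{thm}

\begin{proof}
A prime summand of $M$ is an $S^2$-bundle over $S^1$ or is irreducible. Apply Lemma \ref{decomposition} to the irreducible ones. The groups of the manifolds $L$ and of their atoms embed in $\pi_1(M)$. If $L$ is closed with finite group, it is $S^3$ or a lens space by (A) and Lemma \ref{finite}. If $L=P^2{\times}I$, it is a book. If $L$ is a union of atoms, each atom is a book by Proposition \ref{book}, and each gluing along projective planes merges two projective bindings into one. So $L$ is a book.
\end{proof}

\section{Realizations of spines.}

We now construct the spines, beginning with books.

\begin{lem}\label{bookspine}
Every book has a $2$-stratifold spine. This remains true if condition {\upshape(\ref{euler})} is dropped.
\end{lem}

\begin{proof}
Write $P^2=B\cup D$, with $B$ a M\"obius band and $D$ a disk. A projective binding is the union of the solid Klein bottle $B{\times}I$ and the page $D{\times}I$, attached along an annulus of degree $2$, and its marked bands can be isotoped into the interior of $B{\times}\partial I$. So we may assume that all bindings are solid.

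View each binding as a mapping torus of the disk. In it take the mapping torus of the cone on the midpoints of the marked arcs, and in each page take the zero section. The book is a regular neighborhood of the union $X$ of these sets. At least two sheets of $X$ meet along the core of each binding. If there are exactly two, $X$ is a surface there; otherwise the core is a branch curve.
\end{proof}

The next proposition extends the operation $K_1\Delta K_2$ of \cite[Proposition 4]{GGH} to arbitrary $1$-handles.

\begin{prop}\label{handle}
Suppose each component of $M_0$ has non-empty boundary and a $2$-stratifold spine. Then the same holds after attaching a $1$-handle to $M_0$.
\end{prop}

\begin{proof}
Let $X$ be the union of the spines. As a regular neighborhood of $X$, the manifold $M_0$ consists of disk bundles around the branch curves and $I$-bundles over the surfaces $W$. Each component of $\partial M_0$ meets one of these $I$-bundles. After an isotopy, the attaching disks of the handle therefore lie over disjoint disks $D_0,D_1$ in the interiors of the surfaces $W$.

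The new manifold collapses to $X\cup(D{\times}[0,1])$, where $D{\times}\{i\}=D_i$ and the cylinder is otherwise disjoint from $X$. Both $D_0$ and $D_1$ are free faces of the cylinder. Collapsing from both, we reach
\[
\big(X-\mathrm{Int}(D_0\cup D_1)\big)\cup\big(\partial D{\times}[0,1]\big)\cup\big(D{\times}\{\tfrac12\}\big).
\]
Its components are $2$-stratifolds, with one new branch curve $\partial D{\times}\{\frac12\}$.
\end{proof}

\begin{ex}\label{closed}
We recover the spines of closed manifolds found in \cite{GGH}. A punctured lens space is a solid torus with a page over a disk. A punctured $P^2{\times}S^1$ is $P^2{\times}I$ with a page over an annulus. A punctured $S^2$-bundle over $S^1$ is $S^2{\times}I$ with a $1$-handle. So all of them have $2$-stratifold spines.
\end{ex}

There are no contractible $2$-stratifolds \cite{GGH1}. To exclude all handlebodies we need more.

\begin{prop}\label{nograph}
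No $2$-stratifold $X$ is homotopy equivalent to a finite graph.
\end{prop}

\begin{proof}
The universal cover $\tilde X$ is a union of surfaces attached to branch circles and branch lines. Its bicolored graph is a retract of $\tilde X$, hence a tree. The surfaces are orientable, since otherwise collapsing the complement of an open M\"obius band gives a $\pi_1$-surjective map $\tilde X\to P^2$. Each black vertex has valence at least $2$. Indeed, one of valence $1$ would be a circle with a single label $m\geq3$, and collapsing the complement of an open regular neighborhood would give a surjection $\pi_1(\tilde X)\to\Z_m$.

Orient the surfaces and root the tree at a white vertex. Give the root the coefficient $1$ and proceed outwards. At each black vertex, give one child the rational coefficient that cancels the boundary of the parent along that circle or line, and give the other children $0$. The result is a non-zero locally finite $2$-cycle, so $H_2^{\mathrm{lf}}(\tilde X;\mathbb Q)\neq0$. If $X$ were homotopy equivalent to a finite graph, $\tilde X$ would be properly homotopy equivalent to a tree and this group would vanish.
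\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
For a compact connected $3$-manifold $M$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\pi_1(M)$ is a $2$-stratifold group.
\item[(b)] $\pi_1(M)$ embeds in a $2$-stratifold group.
\item[(c)] $M$ is a connected sum of lens spaces, $S^2$-bundles over $S^1$, copies of $P^2{\times}S^1$, handlebodies and books with handles.
\end{enumerate}
$M$ has a $2$-stratifold spine if and only if these conditions hold and $M$ is neither $S^3$ nor a handlebody.
\end{thm}

\begin{proof}
A $2$-stratifold spine gives (a), and it excludes $S^3$ and the handlebodies by Proposition \ref{nograph}. Clearly (a) implies (b), and (b) implies (c) by Theorem \ref{necessary}.

Assume (c), with $M$ neither $S^3$ nor a handlebody. We find a spine by induction on the number of summands. For one summand use Lemma \ref{bookspine}, Proposition \ref{handle} and Example \ref{closed}. Now let $M=M_1\#M_2$. Write $M^\circ$ for $M$ if $\partial M\neq\emptyset$, and for punctured $M$ otherwise. If some $M_i$ is closed, $M^\circ$ is obtained by joining $M_1^\circ$ to $M_2^\circ$ by a $1$-handle. If neither is closed, $M$ is obtained by joining $M_1$ and $M_2$ by $1$-handles to different boundary spheres of $S^2{\times}I$. In both cases each constituent has a $2$-stratifold spine or is a handlebody, and at least one has such a spine. Joining a handlebody to a manifold amounts to attaching $1$-handles to that manifold. So Proposition \ref{handle} gives the spine.

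Thus (c) implies (a), except possibly for $S^3$ and the handlebodies. Their groups are free, and are the groups of $S^2{\times}I$ with $1$-handles attached. So (a) holds for them too.
\end{proof}

By (E) this also answers Question 1 for non-compact $M$: the group must be finitely generated, and a core must satisfy (c).

\begin{cor}
Let $M$ be compact, orientable and irreducible, with $\partial M$ a non-empty union of tori. Then $\pi_1(M)$ embeds in a $2$-stratifold group if and only if $M$ is Seifert fibered. The exterior of a knot in $S^3$ has a $2$-stratifold spine if and only if the knot is a non-trivial torus knot.
\end{cor}

\begin{proof}
If the group embeds, $M$ is a solid torus or a book with $k$ handles, all of whose bindings are solid tori. In the second case $0=\chi(M)=\sum\chi(W)-k$, so $k=0$ and every $\chi(W)=0$. The pages then have Seifert fibrations in which the vertical annuli are unions of fibers. These extend over the bindings, since the marked annuli are not meridional. Conversely, a Seifert manifold with boundary is cut into solid tori by vertical annuli, and a minimal such family shows that it is a solid torus or a book. The knots with Seifert fibered exterior are the torus knots, including the trivial one.
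\end{proof}

\section{$2$-stratifolds with $3$-manifold groups}

In this section we answer Question 3. We first divide $\G_X$ into infinite and finite parts.

A {\it block} is a component of the subgraph formed by the vertices and edges with infinite groups. We regard it as a $2$-stratifold with cone points, built from the orbifolds $O_w$. A {\it cluster} is a component of the subgraph formed by the vertices with non-trivial finite groups and the edges between them with non-trivial groups. A {\it leg} of a cluster is an edge with non-trivial group that joins it to a block. The legs correspond to the cone points of the blocks. All other vertices and edges have trivial groups.

Consider two moves on a block, in both of which $O_w$ has no cone points.
\begin{itemize}
\item If $O_w$ is an annulus joining black vertices $b\neq b'$, with label $1$ at $b$ and $m$ at $b'$, delete $w$, multiply the other labels at $b$ by $m$, and identify $b$ with $b'$.
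\item If $O_w$ is a M\"obius band attached to $b$ with label $1$, delete $w$ and double the other labels at $b$.
\end{itemize}
Each move collapses a mapping cylinder onto its base circle. It preserves the group, the subgroups of the cone points, and the condition that the labels at a black vertex add up to at least $3$. After finitely many moves neither applies, and we call the block {\it reduced}.

A black vertex is {\it regular} if its labels are all equal (as in \cite{MO}). It is {\it mixed} if one or two of its labels are $1$ and the remaining ones, of which there is at least one, are $2$. An edge is {\it odd} if it has label $1$ and its black vertex is mixed.

The first lemma is close to a special case of \cite[Theorem 18]{W}.

\begin{lem}\label{oneend}
The group of a block has one end.
\end{lem}

\begin{proof}
If the block has no edges, its universal cover is a plane. Otherwise the universal cover is a tree of non-compact simply connected surfaces glued along lines. Any two of these surfaces that share a line lie in a properly embedded plane $\Pi$, obtained by repeatedly adding one further surface along each free boundary line.

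Let $Q$ be compact. Each $\Pi-Q$ has one unbounded component, whose complement in $\Pi$ is bounded. If two planes share a surface, these components meet. So they all lie in one component $U$ of the complement of $Q$. This $U$ contains every surface that misses $Q$, and all but a bounded part of the finitely many others.
\end{proof}

\begin{prop}\label{local}
Suppose the group $\Gamma$ of a reduced block is the group of an atom $N$. Then each black vertex is regular or mixed, and $s_e$ reverses the orientation of $N$ if and only if $e$ is odd.
\end{prop}

\begin{proof}
We may assume that the block has edges. Let $T$ be its Bass-Serre tree and let $S$ be given by Lemma \ref{cut}. No vertex stabilizer of $T$ is one-ended, so $S\neq\emptyset$. Let $T_S$ be the tree dual to the preimage of $S$ in $E$. In any of our trees, call a vertex {\it small} if its stabilizer is virtually cyclic, and {\it large} otherwise. Distinct edges at a large vertex of $T$ have stabilizers that intersect trivially. A small white vertex of $T$ has valence $2$, and its orbifold is an annulus, a M\"obius band, or a disk with two cone points of order $2$.

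\medskip
{\it Step 1: the large vertices of $T_S$ and $T$ correspond.}
Choose equivariantly, for each vertex $\tilde P$ of $T_S$, a vertex $\phi(\tilde P)$ of $T$ fixed by $\Gamma_P$. Large vertices go to large vertices. We can arrange that small ones go to small ones: if a virtually cyclic $\Gamma_P$ fixes a large vertex, then a subgroup of finite index fixes an edge there, this edge is unique, and so $\Gamma_P$ fixes its black end.

The path joining the images of two adjacent vertices is fixed by an infinite group, so it has no large vertex in its interior. The union of these paths is an invariant subtree. A large vertex $v$ is the only point fixed by $\Gamma_v$, so it lies in every invariant subtree. Hence $v$ is the image of a large vertex.

Infinite virtually cyclic groups have Euler characteristic $0$. The two splittings of $\Gamma$ therefore give
\[
\sum_{P\text{ of type (iii)}}\chi(\Gamma_P)\;=\;\chi(\Gamma)\;=\sum_{\chi(O_w)<0}\chi(O_w).
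\]
Each term on the left equals $[\Gamma_{\phi(\tilde P)}:\Gamma_P]\,\chi(O_w)$ for the corresponding $w$, and every $w$ on the right occurs. So every $w$ occurs once, with index $1$. Thus $\phi$ is a bijection on large vertices and preserves their stabilizers.

\medskip
{\it Step 2: cylinders.}
Split off the collars from the pieces of type (iii), as in Proposition \ref{book}, and let $T'$ be the resulting refinement of $T_S$. Its small vertices come from solid bindings and pieces of type (ii). By Step 1 and Proposition \ref{pieces}(iii), the edges of $T'$ at large vertices are in equivariant bijection with those of $T$. Call these edges {\it loose}.

Delete the large vertices from either tree, keeping the loose edges as half-open edges. The components are the {\it cylinders} of Guirardel and Levitt \cite{GL}: two edges lie in the same component if and only if their stabilizers are commensurable. For each cylinder $Y$ of $T$ there is a cylinder $Y'$ of $T'$ with the same commensurability class. If $Y$ has a loose edge this follows from the bijection; otherwise $Y=T$ and it follows from $(*)$. The stabilizer of both $Y$ and $Y'$ is the commensurator $\Lambda$ of this class. Both cylinders are locally finite with finitely many $\Lambda$-orbits of edges, and their loose edges correspond.

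By Remark \ref{bands} and Proposition \ref{pieces}(ii), all edge stabilizers of $Y'$ have the same orientation-preserving subgroup $\langle h\rangle$. It is normal in $\Lambda$. We claim that $h$ also fixes $Y$ pointwise. By $(*)$ its fixed set in $Y$ is non-empty. This set is a $\Lambda$-invariant subtree containing all loose edges. Every vertex has valence at least $2$, so a path leaving this subtree could be continued arbitrarily far from it. This is impossible, as there are finitely many orbits.

So $\bL=\Lambda/\langle h\rangle$ acts on $Y$ and $Y'$ with finite stabilizers, and the orientation character is defined on $\bL$.

\medskip
{\it Step 3: the action on $Y'$.}
The stabilizer in $\bL$ of a solid torus vertex is cyclic, preserves orientation, and acts freely on the adjacent edges. That of a solid Klein bottle vertex has order $2$, reverses orientation, and fixes just the edges of the M\"obius bands. There are at most two of these, and each is loose or leads to another solid Klein bottle. That of a vertex of type (ii) has order $2$, reverses orientation and fixes no edge.

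Let $1\neq g\in\bL$ have finite order. It follows that all vertices and edges of $Y'$ fixed by $g$ have the same stabilizer $L(g)$. Since finite groups fix vertices, $L(g)$ is the unique maximal finite subgroup containing $g$. If $g$ reverses orientation, then $|L(g)|=2$. If $g$ is the image of an element of infinite order, then it fixes no vertex of type (ii), so the preimage of $L(g)$ in $\Lambda$ is cyclic.

Let $\nu(g)$ be the number of loose edges fixed by $g$ plus the number of ends of the tree spanned by its fixed vertices. Computed in $Y'$, we have $\nu(g)\leq2$, and $\nu(g)=0$ if $g$ preserves orientation. The same number is obtained in $Y$. Indeed the loose edges correspond, and in each cylinder the centralizer of $g$ in $\bL$ acts properly and cocompactly on the fixed tree, which therefore has as many ends as this centralizer.

\medskip
{\it Step 4: the labels.}
Let $x$ be a black vertex of $Y$, let $b$ generate $\Lambda_x=\Gamma_x$, and let $k$ be the order of the image $g$ of $b$ in $\bL$. An edge $e$ at $x$ has label $k/|\bL_e|$. If $k=1$, then all labels are $1$ and $b$ preserves orientation. Assume $k>1$. The edges at $x$ fixed by $g$ are those with label $1$. Let $r$ be their number, which is also the number of labels $1$ at the corresponding vertex of the block.

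Suppose such an edge is not loose. Let $z$ be its white end and $y$ the other neighbor of $z$. The orbifold of $z$ is not a M\"obius band, since the block is reduced. It is not a disk with two cone points, since $\bL_z\subset L(g)$ forces $\Lambda_z$ to be cyclic. So it is an annulus, and since the block is reduced, $y$ is in the orbit of $x$. Then $\bL_x=\bL_z\subset\bL_y$ are finite groups of the same order. Hence they are equal, and both labels of the annulus are $1$. In particular $r\geq2$.

Repeating this argument, we see that all vertices of $Y$ fixed by $g$ have stabilizer $\bL_x$. One of them is fixed by $L(g)$, so $\bL_x=L(g)$. Also, in the fixed set of $g$ the black vertices have valence $r$ and the white ones valence $2$, and if $r=1$ the fixed edge is loose. So each fixed edge at $x$ begins a fixed path that is infinite or ends in a loose edge. Thus $r\leq\nu(g)$.

Now let $e$ be any edge at $x$ with $\bL_e\neq1$. If $e$ is loose, $\bL_e$ is a maximal finite subgroup by Step 3, and so equals $\bL_x$. If not, $\bL_e$ fixes the next black vertex $y$ beyond $e$. We have shown that $\bL_x$ and $\bL_y$ are maximal finite subgroups. They meet non-trivially, so they are equal, and again $\bL_e=\bL_x$. Hence every label at $x$ is $1$ or $k$.

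If $b$ preserves orientation, then $r=0$ and $x$ is regular. If $b$ reverses orientation, then $k=2$ and $r\leq2$, so $x$ is mixed or all its labels are $2$. Since $s_e$ is conjugate to $b^{\pm m_e}$, it reverses orientation exactly when $e$ is odd.
\end{proof}

\begin{thm}\label{recognition}
Let $X$ be a $2$-stratifold, and reduce each block of $\G_X$. Then $\pi_1(X)$ is the fundamental group of a $3$-manifold if and only if the following hold.
\begin{enumerate}
\item[(a)] The group of each cluster is finite cyclic or $\Z{\times}\Z_2$. A cluster with legs has group $\Z_2$ and at most two legs.
\item[(b)] Each black vertex of a reduced block is regular or mixed.
\item[(c)] At each white vertex of a reduced block, the number of cone points plus the number of odd edges is even.
\end{enumerate}
It is the group of an orientable $3$-manifold if and only if all clusters have finite cyclic groups and no legs, and all black vertices of the reduced blocks are regular.
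\end{thm}

\begin{proof}
{\it Sufficiency.} We thicken each reduced block. For a regular black vertex take a solid torus, and for a mixed one a solid Klein bottle, with one marked band of degree $m_e$ for each edge $e$. The M\"obius bands correspond to the odd edges. By (a) all cone points have order $2$; for each take $P^2{\times}I$ with one marked band. Let $W'$ be $O_w$ with disks around the cone points removed. By (c) and (\ref{relation}) there is a homomorphism $\pi_1(W')\to\Z_2$ that is non-trivial on exactly those boundary curves that belong to cone points and odd edges. Take the associated $I$-bundle as a page, and glue so as to induce the given attaching maps. By van Kampen's theorem the resulting book has the group of the block. The group of each cone point is carried by a projective plane in its boundary.

A cluster with one leg contributes nothing further to the group. A cluster with two legs identifies the groups of two cone points, and we realize this by gluing the two projective planes. A cluster without legs has the group of a lens space or of $P^2{\times}S^1$. Now $\pi_1(X)$ is the free product of a free group and the groups of these manifolds, so it is the group of a connected sum. Under the hypotheses of the last assertion only lens spaces and books with solid torus bindings occur. We then take orientable pages and match orientations by reversing the $I$-fibers in the gluing maps where necessary, as in \cite{MO}.

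\medskip
{\it Necessity of (b) and (c).} Let $\pi_1(X)=\pi_1(M)$. By (E) we may take $M$ compact. The group of a block is the group of a core of a cover of $M$, and it has one end by Lemma \ref{oneend}. By prime decomposition and Lemma \ref{decomposition}, it is the group of an atom, which is orientable if $M$ is. Proposition \ref{local} gives (b). The generators of the cone points reverse orientation by Lemma \ref{atom}. So applying the orientation character to (\ref{relation}) gives (c). If $M$ is orientable there are no odd edges, hence no mixed vertices, and no cone points, hence no legs.

\medskip
{\it Necessity of (a).} By Lemmas \ref{finite} and \ref{decomposition}, $\pi_1(M)$ is a free product of cyclic groups, copies of $\Z{\times}\Z_2$, and groups $\pi_1(L)$ with $L$ a union of atoms. Splitting each $L$ along its projective planes gives an action without inversions on a tree $T_M$ with finite edge stabilizers. An edge with non-trivial stabilizer joins two atom vertices, and every one-ended subgroup fixes an atom vertex. Let $g$ be an involution fixing an atom vertex. By Lemma \ref{atom} it fixes at most one edge at any atom vertex. So it fixes at most two vertices. Its centralizer fixes them too, and is $\langle g\rangle$ by Lemma \ref{atom}.

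Let $H$ be the group of a cluster. Its vertex groups are finite and its edge groups are non-trivial. So in an action on a tree with trivial edge stabilizers, each conjugate of a vertex group fixes a unique vertex, adjacent ones fix the same vertex, and hence $H$ fixes it. Thus $H$ is conjugate into one of the free factors above. If the factor is cyclic or $\Z{\times}\Z_2$, then $H$, which has torsion, is finite cyclic or $\Z{\times}\Z_2$; the latter does not occur for orientable $M$. If the factor is $\pi_1(L)$, then all vertex and edge groups of the cluster have order $2$. So $H$ has a central involution $g$, and $H=\langle g\rangle$. A cluster with a leg falls under this last case, since $H$ then meets a one-ended subgroup non-trivially.

It remains to count the legs. Contract each block and each cluster of $\G_X$ to a vertex. The resulting graph of groups has finite edge groups. If our cluster has $l$ legs, then $g$ fixes $l$ distinct block vertices of its Bass-Serre tree. Their stabilizers $B_1,\dots,B_l$ have one end, so each fixes an atom vertex of $T_M$. No two fix the same one. For the stabilizer of an atom vertex has one end and so fixes a vertex of the Bass-Serre tree, whereas $B_i$ fixes only its own vertex. Hence $g$ fixes $l$ vertices of $T_M$, and $l\leq2$.
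\end{proof}

These conditions can be checked effectively. Remark \ref{orders} computes $\G_X$. A cluster has group $\Z{\times}\Z_2$ exactly when all its vertex groups have order $2$ and its graph has first Betti number $1$. It has finite group exactly when it shrinks to a vertex by repeatedly contracting an edge, not a loop, whose group equals that of one of its ends.

\begin{cor}
If all surfaces $W$ of a $2$-stratifold $X$ have $\chi(W)<0$, then $\pi_1(X)$ is a $3$-manifold group if and only if $X$ is a spine of a compact $3$-manifold.
\end{cor}

\begin{proof}
Here $\G_X$ is a single reduced block without cone points. If (b) and (c) hold, the book constructed above collapses to $X$. The converse is clear.
\end{proof}

\begin{ex}
Let $a,b$ be essential simple curves on closed orientable surfaces $F_1,F_2$ of genus at least $2$, and consider $\pi_1(F_1)*_{a^m=b^n}\pi_1(F_2)$ with $1\leq m\leq n$. If $m=1$, the reduced block has one black vertex, with labels $1,1,n,n$. If $m\geq2$, it has two, with labels $1,1,m$ and $1,1,n$. Condition (b) says that $n\leq2$, and (c) says that a curve with exponent $2$ is non-separating. This recovers \cite[Theorem 1.1]{HST}.
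\end{ex}

\begin{ex}
Let $O$ be a closed $2$-orbifold with infinite group whose only singularities are $p>0$ cone points. Its group is a $2$-stratifold group \cite{GGH}. By Theorem \ref{recognition} it is a $3$-manifold group exactly when all cone points have order $2$ and $p$ is even. These groups have one end and contain torsion, so projective bindings cannot be omitted from Theorem \ref{main}.
\end{ex}

\end{document}
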